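\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\fm}{f_{\max}}

\title{The number of maximal sum-free sets in $\Z_5^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the group $\Z_5^k$, of order $n=5^k$, has
$\bigl(\frac{n(n-1)}{5\sqrt3}+o(1)\bigr)3^{n/10}$
maximal sum-free subsets, and we describe almost all of them. This confirms, in a sharp form, a conjecture of Hassler and Treglown, which predicted the count $3^{n/10+o(n)}$.

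The proof combines containers with a sharp bound on the number of maximal independent sets in graphs that carry a suitable matching of non-edges. This bound is a counterpart of the theorem of Balogh, Garcia, Liu and Yang on graphs with given matching number.
\end{abstract}

\section{Introduction}

A subset of an Abelian group is \emph{sum-free} if it contains no solution of $x+y=z$, where $x=y$ is allowed. Cameron and Erd\H os~\cite{CE} asked how many subsets of $\{1,\dots,n\}$ are maximal with this property. Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST1,BLST2} showed that the answer has order $2^{n/4}$, and found an asymptotic formula.

In groups the answer depends on the arithmetic of the group. For an Abelian group $G$ of order $n$, let $\mu(G)$ be the largest size of a sum-free subset and let $\fm(G)$ be the number of maximal sum-free subsets. Green and Ruzsa~\cite{GR} completed the determination of $\mu(G)$, and the general bound $\fm(G)\le 3^{\mu(G)/3+o(n)}$ was proved in~\cite{BLST2}. Liu and Sharifzadeh~\cite{LS} found groups attaining this bound, and many others with far fewer than $2^{\mu(G)/2}$ maximal sum-free sets. Balogh, Garcia, Liu and Yang~\cite{BGLY} showed that rates strictly between these two also occur.

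The first asymptotic formulas are due to Hassler and Treglown~\cite{HT1}, who proved that
\[
\fm(\Z_2^k)=\Bigl(\tbinom{n-1}{2}+o(1)\Bigr)2^{n/4},\qquad
\fm(\Z_3^k)=\Bigl(\tfrac{(n-1)(n-3)}{3}+o(1)\Bigr)3^{n/9}.
\]
For the next prime even the exponent was unknown, and they proposed the following value.

\begin{conjecture}[\cite{HT2}]\label{conj}
If $n=5^k$, then $\fm(\Z_5^k)=3^{n/10+o(n)}$.
\end{conjecture}

They gave a construction of $3^{n/10-1/2}$ maximal sum-free sets. The best published upper bound that we know of is $2^{(1/5-c)n}$ for a small constant $c>0$, due to Liu and Sharifzadeh~\cite{LS}. For comparison, $3^{n/10}\approx 2^{0.1585n}$.

Our main result proves Conjecture~\ref{conj} and gives the factor in front of the exponential.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for $n=5^k$,
\[
\fm(\Z_5^k)=\left(\frac{n(n-1)}{5\sqrt3}+O(2^{-cn})\right)3^{n/10}.
\]
For all but an exponentially small proportion of the maximal sum-free sets $M$, there is a homomorphism $\varphi\colon\Z_5^k\to\Z_5$ such that $M$ consists of one element of $\varphi^{-1}(1)$ and $n/5-1$ elements of $\varphi^{-1}(\{2,3\})$.
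\end{theorem}

The container method turns the upper bound into a question about $\mis(\Gamma)$, the number of maximal independent sets of a graph $\Gamma$. For graphs on $N$ vertices, Moon and Moser~\cite{MM} proved that $\mis(\Gamma)\le3^{N/3}$, and Hujter and Tuza~\cite{HuT} proved that $\mis(\Gamma)\le 2^{N/2}$ if $\Gamma$ is triangle-free. While working on Conjecture~\ref{conj}, Hassler and Treglown were led to ask whether a perfect matching also forces the second bound. This was proved in~\cite{BGLY}: a graph with matching number $\nu$ satisfies $\mis(\Gamma)\le 2^{\nu}(3/2)^{N-2\nu}$. The idea there is to give one weight to each matching edge and another to each uncovered vertex, and to branch on a matching edge.

Our graphs have $2n/5$ vertices, so that theorem gives at best $2^{n/5}$. We apply its idea to a different matching, formed by the \emph{non-edges} $\{x,-x\}$.

\begin{defn}
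A \emph{paired graph} is a graph whose vertex set is partitioned into \emph{cells} of size two (\emph{pairs}) and of size one (\emph{singles}), so that each pair is a non-edge and any two pairs are joined by $0$, $3$ or $4$ edges. Its \emph{quotient} is the graph on the cells in which two cells are adjacent if some edge joins them.

A \emph{prism} is a paired graph on three pairs whose complement is a $6$-cycle. A paired graph is \emph{prismatic} if any three pairwise adjacent cells induce a prism, or a prism with some vertices deleted.
\end{defn}

When one vertex of a pair is deleted, its partner becomes a single. With this convention, induced subgraphs of prismatic graphs are prismatic.

\begin{theorem}\label{thm:paired}
Let $\Gamma$ be a prismatic paired graph with $p$ pairs and $q$ singles, and suppose that $\tau$ of the pairs lie in a triangle of pairs in the quotient. Then
\[
\mis(\Gamma)\le 3^{p/2}\,\bigl(2\cdot3^{-1/4}\bigr)^{q}\,(4/3)^{\tau/6}.
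\]
If $q=\tau=0$, then equality holds exactly when every component of the quotient consists of two pairs joined by three edges.
\end{theorem}

Two pairs joined by three edges form the path $P_4$, which has $3$ maximal independent sets. A pair with a pendant single at each vertex has $4$, and a prism has $6$. These three graphs attain the bound, and they dictate its three constants.

The graphs arising from $\Z_5^k$ may have every pair in a triangle, so Theorem~\ref{thm:paired} alone does not suffice. We prove two extensions (Lemmas~\ref{lem:regular} and~\ref{lem:ten}) which remove the factor $(4/3)^{\tau/6}$ for those graphs. The use of weights in a branching argument is also familiar from the measure and conquer method~\cite{FGK}.

\paragraph{Organization.} Theorem~\ref{thm:paired} and its extensions are proved in Section~\ref{sec:paired}. Section~\ref{sec:prelim} collects the additive tools, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

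\section{Maximal independent sets in paired graphs}\label{sec:paired}

The letter $I$ always denotes a maximal independent set, and $N[J]$ is the closed neighbourhood of $J$. We use the following standard facts without further mention.

\begin{lemma}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item[(i)] If $\Gamma'$ is an induced subgraph of $\Gamma$, then $\mis(\Gamma')\le\mis(\Gamma)$.
\item[(ii)] If $J\subseteq I$ and $Z\cap I=\varnothing$, then $I\setminus J$ is a maximal independent set of $\Gamma-N[J]-Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct maximal independent sets of $\Gamma'$ extend to distinct ones of $\Gamma$, which gives (i). For (ii), a vertex outside $I\cup N[J]$ has a neighbour in $I$, and this neighbour is not in $J$.
\end{proof}

\subsection{Weights and branching rules}

Put
\[
\alpha=\tfrac12 3^{1/4}=0.65803\ldots,\qquad \beta=2\cdot3^{-3/4}=0.87738\ldots,\qquad \rho=3^{-1/2}=0.57735\ldots,
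\]
\[
\lambda=3^{-1/4}=0.75983\ldots,\qquad \psi=(4/3)^{1/6}=1.04911\ldots.
\]
Thus $\rho=\alpha\beta=\lambda^2$, $\lambda=2\alpha\rho$ and $2\alpha\lambda=1$.

For the induction we allow a third kind of cell, a \emph{light vertex}. All neighbours of a light vertex must be singles, and triangles through it are exempt from the prism condition. If there are $r$ light vertices, set
\[
W(\Gamma)=\rho^{-p}\alpha^{-q}\lambda^{-r}\psi^{\tau}.
\]
We prove $\mis(\Gamma)\le W(\Gamma)$ by induction on the number of vertices. The empty graph satisfies this. Fix a non-empty $\Gamma$, and assume the bound for all smaller graphs.

Deleting a pair, a single, a light vertex, or one vertex of a pair multiplies $W$ by at most $\rho$, $\alpha$, $\lambda$ or $\beta$, respectively. We call these factors \emph{costs}. Every vertex costs at most $\beta$. For a condition $\mathcal E$ on $I$, write $\pi(\mathcal E)$ for the number of maximal independent sets satisfying $\mathcal E$ divided by $W$, and write $\pi=\mis/W$.

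Let $P=\{u,\bar u\}$ be a pair. A neighbour of both $u$ and $\bar u$ is \emph{common}, and a neighbour of only one of them is \emph{private} to that vertex. Let $\varepsilon$ be the cost of deleting the common neighbours, and let $m$ and $\bar m$ count the private neighbours of $u$ and $\bar u$. A pair joined to $P$ by three edges contains one common and one private neighbour. Hence all private neighbours are singles once the common neighbours have been deleted. Define
\[
f(0)=0,\qquad f(1)=\alpha,\qquad f(2)=2\alpha^2,\qquad f(l)=1\quad(l\ge3),
\]
\[
B(m,\bar m)=\alpha^{m+\bar m}+\alpha^mf(\bar m)+\alpha^{\bar m}f(m).
\]
We have $\alpha^l+f(l)\le2\alpha$ and $B\le2\alpha$ throughout. For $m\ge\bar m\ge1$ the function $B$ decreases in $m$, and, rounding up,
\[
\begin{array}{c|cccccc}
(m,\bar m)&(1,1)&(2,1)&(3,1)&(4,1)&(2,2)&m\ge3,\ \bar m\ge2\\\hline
B\le&1.300&1.140&1.034&0.905&0.938&0.804
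\end{array}
\]

\begin{claim}\label{cl:rules}
Statements (a) and (b) hold in $\Gamma$ and in all smaller graphs, and (c) holds in all smaller graphs.
\begin{enumerate}
\item[(a)] For a pair $P$ as above, $\pi(I\cap P=\varnothing)\le\rho$, and
\[
\pi(I\cap P\ne\varnothing)\le\rho\varepsilon B(m,\bar m),\qquad
\pi(u\in I)\le\rho\varepsilon\alpha^m\bigl(\alpha^{\bar m}+f(\bar m)\bigr).
\]
\item[(b)] For every cell $C$, we have $\pi(I\cap C\ne\varnothing)\le\lambda$.
\item[(c)] For every set $R$ of $l$ singles, we have $\pi(I\cap R\ne\varnothing)\le f(l)$.
\end{enumerate}
\end{claim}

\begin{poc}
We use induction on the number of vertices. The sets containing $P$ contribute at most $\rho\varepsilon\alpha^{m+\bar m}$. If $I\cap P=\{u\}$, then $I$ contains a private neighbour of $\bar u$. Applying (c) after deleting $N[u]$ and $\bar u$ gives the contribution $\rho\varepsilon\alpha^mf(\bar m)$. This and the symmetric bound prove (a). Then (b) follows from $2\alpha\rho=\lambda$.

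In (c), only $R=\{x,y\}$ needs an argument. If $x$ or $y$ is isolated, the bound is $\alpha$. If they are adjacent, it is $2\alpha^2$. Otherwise we split into the cases $x\in I$, and $x\notin I$, $y\in I$. If both have degree at least two, this gives $\alpha\beta^2+\alpha^2\beta^2<2\alpha^2$. If $x$ has a unique neighbour $v$, then $x\notin I$ forces $v\in I$, and (b) gives $\alpha\beta+\alpha^2\beta\lambda=2\alpha^2$.
\end{poc}

We combine estimates in one way only. First we delete the vertices whose status is known, together with the neighbours of those in $I$. Then we apply Claim~\ref{cl:rules} at most once to what remains. Since $f$ is non-decreasing, it does no harm if part of the relevant set $R$ or $C$ has already been deleted.

If $\Gamma$ has a light vertex, of degree $l$ say, then $\pi\le\lambda(\alpha^l+f(l))\le1$. A pair without common neighbours is adjacent only to singles. It can be declared to be two light vertices without changing $W$, so again $\pi\le1$. A component of the quotient which is a prism, or two pairs forming a $P_4$, attains the bound and can be removed.

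Suppose that none of these occurs. We shall show that $\pi<1$. This also gives the equality statement of Theorem~\ref{thm:paired}, because an isolated pair has $1<\sqrt3$ maximal independent sets. So assume from now on that $\pi\ge1$.

\subsection{Singles and triangles}

\begin{claim}\label{cl:single}
No single is isolated. No single is adjacent to two singles, to a single and two further vertices, or to both vertices of a pair.
\end{claim}

\begin{poc}
An isolated single gives $\pi\le\alpha$. If the neighbourhood of a single $x$ costs $\Delta$, then $\pi\le\alpha+\alpha\Delta$, which is less than $1$ when $\Delta\le\alpha\beta^2=\rho\beta$. This leaves only the case that $N(x)$ is a pair, and then $\pi\le\alpha\rho+\alpha\lambda<0.88$.
\end{poc}

In particular every pair is adjacent to another pair, and $\varepsilon\le\beta$.

\begin{claim}
The quotient of $\Gamma$ is triangle-free.
\end{claim}

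\begin{poc}
In a prism, each vertex is adjacent to both vertices of some pair and has exactly one private neighbour. By Claim~\ref{cl:single}, a triangle of cells containing a single must therefore consist of a pair $\{u,\bar u\}$ and singles $x,y$ with $N(x)=\{y,u\}$ and $N(y)=\{x,\bar u\}$. Every $I$ contains $x$, or $y$, or both $u$ and $\bar u$. Hence $\pi\le2\alpha^2\beta+\alpha^2\rho\beta<0.98$.

Now take a triangle of pairs. It is not a component, so one of its pairs $P$ has a neighbour outside it. For this pair $m,\bar m\ge1$, and either $\varepsilon\le\beta^3$, or $\varepsilon\le\beta^2$ and $m+\bar m\ge3$. In both cases $\varepsilon B<0.878$. Deleting $P$ lowers $\tau$ by at least one, and deleting its common neighbours as well lowers $\tau$ by at least three in total. Thus $\pi\le\rho\psi^{-1}+0.878\rho\psi^{-3}<0.99$.
\end{poc}

\begin{claim}\label{cl:pendant}
Every single has at least two neighbours.
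\end{claim}

\begin{poc}
Suppose that $N(x)=\{u\}$. If $u$ is a single, then $\pi\le2\alpha^2<1$. Otherwise $u$ lies in a pair $P$, we have $m\ge1$, and $\pi\le\rho+2\alpha\rho\varepsilon\alpha^m$. This is below $0.97$ unless $\varepsilon=\beta$ and $m=1$.

In that case $\pi(u\in I)<0.439$, and $N(\bar u)$ consists of one pair and possibly some singles. In $\Gamma-x-u$ the vertex $\bar u$ is a single. Branching on it as in Claim~\ref{cl:single} bounds the ratio $\mis/W$ of this graph by $\max\{\alpha\rho+\alpha\lambda,\ \alpha+\alpha^2\rho\}<0.909$. So $\pi\le0.909\rho+0.439<1$.
\end{poc}

The last two claims have the following consequence.

\begin{quote}
(F) Let $x$ be a single adjacent to a pair $P$. Then $x$ has a neighbour which lies neither in $P$ nor in a cell adjacent to $P$. If only $P$ and vertices of such cells have been deleted, the condition $x\in I$ therefore costs $\alpha\beta=\rho$, rather than $\alpha$.
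\end{quote}

Write $e$ for the number of pairs adjacent to $P$. The \emph{type} of $P$ is $(m,\bar m)$, ordered so that $m\ge\bar m$.

\begin{claim}\label{cl:types}
Adjacent pairs are joined by exactly three edges, and $e\le3$ for every pair. If $e=3$, the type is $(2,1)$. If $e=2$, it is $(1,1)$, $(2,1)$, $(3,1)$, $(2,0)$ or $(3,0)$.
\end{claim}

\begin{poc}
Since $\pi\ge1$, every pair has $\varepsilon B\ge\sqrt3-1>0.732$ and $\pi(u\in I)\ge1-\beta>0.122$.

Suppose that $P$ is joined to $P'$ by four edges. If $e\ge2$, then $\varepsilon B\le2\alpha\rho\beta=2/3$. So $e=1$ and $\varepsilon=\rho$. If $\bar m=0$, then $N(\bar u)=P'$, so every $I$ meets $P$ or $P'$, and $\pi\le2\rho\lambda<1$. If $\bar m\ge1$, then $B\le1.14$ unless the type is $(1,1)$, in which case (F) lets us replace $B$ by $\alpha^2+2\alpha\rho<1.2$. Both values are too small.

Thus $\varepsilon=\beta^e$ and $m+\bar m\ge e$. If $\bar m=0$, then $\pi(u\in I)\le\rho\beta^e\alpha^m$, which is below $0.112$ when $e\ge3$, or when $e=2$ and $m\ge4$. If $\bar m\ge1$, the remaining exclusions follow from $1.034\beta^3<0.7$ and $0.938\beta^2<0.723$.
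\end{poc}

Let $Y$ be a pair adjacent to $P$. Seen from $P$, the \emph{centre} of $Y$ is its vertex adjacent to both vertices of $P$, and the \emph{end} is its other vertex. The \emph{profile} of $Y$ is $(h,i,j)$, where, counting only vertices outside $P$, the pair $Y$ has $h$ common neighbours, the centre has $i$ private neighbours, and the end has $j$ private neighbours. Note that $i+j\ge h$. Put
\[
a=\beta^h\alpha^j,\qquad t=\beta^h\alpha^i\bigl(\alpha^j+f(j)\bigr).
\]
After $P$ is deleted, the condition that $I$ contains the centre of $Y$ costs $\rho t$. The condition that it contains the end but not the centre costs $\rho a$.

\subsection{Leaves of the quotient}

Call a pair with $e=1$ a \emph{leaf}. We show that there are no leaves.

Let $P=\{z_2,z_4\}$ be a leaf and let $P'=\{z_3,z_1\}$ be the adjacent pair, where $Z=P\cup P'$ induces the path $z_1z_2z_3z_4$. Seen from each other, $P$ and $P'$ have profiles $(0,i,j)$ and $(h',i',j')$, with parameters $a,t$ and $a',t'$. No other cell is adjacent to both. Deleting $Z$ costs $1/3$, so splitting according to $I\cap Z$ gives
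\[
3\pi\le\Sigma:=t+t'+aa'+\xi+\xi'+\nu.
\]
The first three terms account for $z_2\in I$, for $z_3\in I$, and for $I\cap Z=\{z_1,z_4\}$. The others are as follows.
\begin{itemize}
\item The term $\xi$ accounts for $I\cap Z=\{z_4\}$. It includes the factor $a$, and $z_1,z_2$ must have neighbours in $I\setminus Z$.
\item The term $\xi'$ accounts for $I\cap Z=\{z_1\}$. It includes the factor $a'$, and $z_3,z_4$ must have neighbours in $I\setminus Z$.
\item The term $\nu$ accounts for $I\cap Z=\varnothing$. All four vertices must have neighbours in $I\setminus Z$.
\end{itemize}
In particular $\xi\le af(i)$ and $\xi'\le a'f(i')$. By (F), we may replace $f(1)$ by $\rho$ in $t$ and $\xi$, and also in $t'$ and $\xi'$ if $P'$ is a leaf. In each case below we obtain the contradiction $\Sigma<3$. Once a case is finished, we may assume that no leaf falls under it.

\paragraph{Case 1.} $j=0$.

Here $\xi'=\nu=0$, so $\Sigma=\alpha^i+\xi+a'+t'$. We always have $a'+t'\le2$, with equality only for the profile $(0,0,0)$. If $i=0$ or $h'=j'=0$, then $\xi=0$, and $\Sigma<3$ because $Z$ is not a component.

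Otherwise $\alpha^i+\xi\le2\alpha<1.317$. Moreover $a'+t'\le\beta(1+\alpha)$ if $j'=0$, and $a'+t'\le\alpha+2\alpha^2$ if $i',j'\ge1$, while $a'+t'=\beta^{h'}(2\alpha^{j'}+f(j'))$ if $i'=0$. So $a'+t'<1.57$, and we are done, unless $P'$ has profile $(0,0,1)$, $(0,0,2)$ or $(1,0,1)$.

For $(0,0,1)$ we have $a'+t'\le2\alpha+\rho$ and $\xi\le\alpha f(i)$. Hence $\Sigma\le3\alpha+\alpha^2+\rho<2.99$.

For the other two profiles $a'+t'=\sqrt3$, so it suffices to show that $\alpha^i+\xi<1.267$. For $i=1$ this follows from $\xi\le\rho$. Let $i\ge2$. For $(1,0,1)$, the neighbours of $z_1$ outside $Z$ form one pair, so $\xi\le\lambda$. For $(0,0,2)$, branching on the two singles adjacent to $z_1$ and using (F) gives $\xi\le(\rho+\alpha\rho)f(i)$. In both situations $\alpha^i+\xi<1.263$.

\medskip
From now on $(h',j')\ne(0,0)$, and hence $(i',j')\neq(0,0)$. We have
\begin{equation}\label{eq:b}
t'+aa'+\xi'\le\beta^{h'}b,\qquad
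b=\alpha^{i'}\bigl(\alpha^{j'}+f(j')\bigr)+
\begin{cases}
\alpha^{j'+1}\bigl(1+f(i')\bigr)&\text{if }j=1,\\
\alpha^{j'}\bigl(\alpha^2+f(i')\bigr)&\text{if }j\ge2.
\end{cases}
\end{equation}
Substituting the values of $f$ shows that $b<1.75$ always, and that $b<1.584$ if $j'\ge1$ and $(i',j')\ne(0,1)$. For $(i',j')=(0,1)$ and $j\ge2$ we have $b<1.602$.

\paragraph{Case 2.} $i=0$.

Here $\xi=\nu=0$. If $j=1$, then $\Sigma\le\alpha+\rho+1.75<2.99$. If $j\ge2$, then $\beta^{h'}b<1.602$, since $j'=0$ forces $h'\ge1$. So $\Sigma\le3\alpha^2+1.602<2.91$.

\paragraph{Case 3.} $i,j\ge1$.

Every leaf now has a single at each of its vertices. This gives the following.

\begin{quote}
(G) For any two adjacent pairs, each vertex of one has a neighbour outside the other.
\end{quote}

The vertices $z_2$ and $z_4$ have $i+1$ and $j$ private neighbours. If $j\ge2$ and $i+j\ge4$, then $\varepsilon B\le0.804\beta<0.732$. If $j=1$ and $i\ge3$, then $\pi(z_2\in I)\le\rho\beta\alpha^4(\alpha+\rho)<0.122$. So three possibilities remain, with the following upper bounds. The last two columns apply when all neighbours of $z_1$ outside $Z$ lie in one pair, and they use Claim~\ref{cl:rules}(b).
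\[
\begin{array}{c|ccc|cc}
(i,j)&t&\xi&\nu&\xi&\nu\\\hline
(1,1)&\alpha(\alpha+\rho)&\alpha\rho&\alpha\rho&\alpha\rho\lambda&\alpha\rho\lambda\\
(2,1)&\alpha^2(\alpha+\rho)&2\alpha^3&2\alpha^2\rho&\alpha\lambda&\rho\lambda\\
(1,2)&3\alpha^3&\alpha^2\rho&2\alpha^2\rho&\alpha^2\rho\lambda&\rho\lambda
\end{array}
\]
Thus $t+\xi+\nu<1.605$ in general, and $t+\xi+\nu<1.484$ when the last two columns apply.

Suppose first that $P'$ is a leaf. We have $t+\xi<1.193$ for $(1,1)$ and $t+\xi<1.105$ otherwise, and likewise for $t'+\xi'$. Also $aa'\le\alpha^2$. According as two, one or none of $P,P'$ have profile $(0,1,1)$, the term $\nu$ is at most $\alpha^3\rho$, $\alpha^2\rho$ or $2\alpha^3\rho$. In all three situations $\Sigma<2.99$.

Now let $h'\ge1$. Since $1.584\beta<1.39$ and $1.75\beta^2<1.39$, inequality~\eqref{eq:b} gives $\Sigma<2.995$ unless $h'=1$ and either $j'=0$ or $(i',j')=(0,1)$. By Claim~\ref{cl:types}, $P'$ then has profile $(1,0,1)$, $(1,1,0)$ or $(1,2,0)$, and the last two columns of the table apply. By (F) and (G), requiring a given private neighbour of $P'$ to lie in $I$ costs $\rho$ in $t'$ and $\xi'$. This gives the following bounds for $t'+aa'+\xi'$.
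\[
\begin{array}{c|cc}
&j=1&j=2\\\hline
(1,0,1)&\beta(\alpha+\rho)+\alpha\rho&\beta(\alpha+\rho)+\alpha^2\rho\\
(1,1,0)&2\rho+\alpha\beta\rho&\rho+\alpha\rho+2\alpha^2\beta\rho\\
(1,2,0)&\alpha\rho+\rho+2\alpha^3\beta&2\alpha\rho+2\alpha^2\beta(\rho+\alpha\rho)
\end{array}
\]
All entries are below $1.489$, so $\Sigma<2.98$. Hence there are no leaves.

\subsection{Completing the proof of Theorem~\ref{thm:paired}}

Every pair now has $e\in\{2,3\}$, and (G) still holds. Seen from an adjacent pair, a pair has $h\ge1$ and is of one of four kinds.
\[
\begin{array}{c|l|c|c}
\text{kind}&\text{profile}&a\le&t\le\\\hline
\mathrm{I}&j=0,\text{ that is, type }(2,0)\text{ or }(3,0)&\beta&\rho\text{ or }\alpha\rho,\text{ respectively}\\
\mathrm{II}&i,j\ge1&\rho&\lambda\\
\mathrm{III}&i=0,\ j\ge2&\alpha\rho&3\alpha\rho\\
\mathrm{IV}&i=0,\ j=1,\text{ that is, type }(1,1)&\rho&2\rho
\end{array}
\]
We exclude the types in Claim~\ref{cl:types} in turn. In Cases 1, 2 and 5, the pairs adjacent to $P$ are $Y$ and $Y'$, with parameters $a,t$ and $a',t'$. In those cases we divide all contributions by $\rho^3$, the cost of $P\cup Y\cup Y'$, and it suffices to obtain a total below $5.196<3\sqrt3$.

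\paragraph{Case 1.} $P$ has type $(1,1)$.

The sets meeting $P$ contribute at most $1+a+a'$, and the others at most $3$. If neither $Y$ nor $Y'$ is of kind I, the total is at most $4+2\rho<5.16$.

So let $Y$ be of kind I. A set $I$ avoiding $P$ dominates both its vertices, so one of the following holds.
\begin{enumerate}
\item[(i)] $I$ contains the centre of $Y$. This contributes $\sqrt3\,t\le1$.
\item[(ii)] $I$ contains the centre of $Y'$ but not that of $Y$. This contributes $t'/\alpha$.
\item[(iii)] $I$ contains both ends and neither centre. This contributes $\min\{a,a'\}$, and is impossible if $Y'$ is of kind III or IV.
\end{enumerate}
If $Y'$ is of kind II, the total is at most $2+\beta+4\rho<5.19$. For kind III it is at most $2+\beta+\alpha\rho+3\rho<5$. If both are of kind I and one of them, say $Y$, has type $(3,0)$, it is at most $1+\alpha+4\beta<5.17$.

It remains to treat the situations where $Y'$ has type $(1,1)$, or both have type $(2,0)$. In the latter, (iii) forces the other pair adjacent to $Y$ to be deleted entirely. Let $R$ and $R'$ be the pairs other than $P$ adjacent to $Y$ and $Y'$.

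If $R=R'$, then in (ii) the pair $R$ is deleted and the end of $Y$ becomes isolated, so (ii) contributes only $t'$. The two totals are at most $2+\beta+3\rho$ and $2+2\beta+2\rho$, both below $5$.

Let $R\ne R'$. If $Y'$ has type $(1,1)$, then (G) improves the contribution of (ii) to $(\rho+\rho\beta)/\alpha$, and the total is at most $2+2\beta+\beta^2+\rho<5.11$. If both have type $(2,0)$, then (iii) deletes $R$ and a vertex of $R'$, and the total is at most $2+3\beta+\rho\beta<5.14$.

\paragraph{Case 2.} $P$ has type $(2,0)$.

The sets containing $u$ contribute $1$. If $I\cap P=\{\bar u\}$, then $I$ contains the end of $Y$ or of $Y'$, which contributes $a/\alpha+a'$. If $I$ avoids $P$, it contains one of the two centres, which contributes $\min\{3,\sqrt3\,t+t'/\alpha\}$. We may interchange $Y$ and $Y'$ in either expression. Kind IV no longer occurs, and the totals are as follows.
\[
\begin{array}{l|l}
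\text{III with II or III}&1+2\rho+3<5.16\\
\text{III with I}&1+(\rho+\beta)+(1+3\rho)<5.19\\
\text{II with II}&1+(\beta+\rho)+(\sqrt3\lambda+2\rho)<4.93\\
\text{II with I}&1+2\beta+(1+2\rho)<4.92\\
\text{I with I}&1+(\beta/\alpha+\beta)+(1+\beta)<5.09
\end{array}
\]

From now on kind I means type $(3,0)$. We next refine Claim~\ref{cl:rules}(a) for a pair with $\bar m=1$. In that estimate, requiring a given private neighbour of $P$ to lie in $I$ costs $\rho$ if it is a single, by (F). If it is the end of an adjacent pair, the cost is $\alpha a$, which is at most $\rho$, $\alpha\rho$ or $\alpha^2\rho$ for kinds I, II and III. Let $g$ be this cost for the private neighbour of $\bar u$, and let $g_1,\dots,g_m$ be the costs for those of $u$, in any order. Then
\begin{equation}\label{eq:Bstar}
\pi(I\cap P\ne\varnothing)\le\rho\beta^eB^*,\qquad
B^*=\alpha^{m+1}+\alpha^mg+\alpha\min\Bigl\{f(m),\ \sum_{l=1}^m\alpha^{l-1}g_l\Bigr\}.
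\end{equation}
For $m\in\{2,3\}$ we always have $B^*<1.105$, and $B^*<1.035$ if some $g_l\le\alpha\rho$. We have $B^*<0.95$ if some $g_l\le\alpha^2\rho$, or if two of the $g_l$ are at most $\alpha\rho$. We get $\pi<1$ at once if $e=3$ and $B^*<1.08$, or if $e=2$ and $B^*<0.95$.

Suppose that the private neighbour of $\bar u$ lies in a pair $Y$, and let $Y_1,\dots,Y_{e-1}$ be the other adjacent pairs. A set $I$ avoiding $P$ dominates $\bar u$, so it meets $Y$ or contains the centre of some $Y_l$. As $2\alpha\rho\beta=2/3$, this gives
\begin{equation}\label{eq:zero}
\pi(I\cap P=\varnothing)\le\rho\Bigl(\frac23+\frac13\sum_l t(Y_l)\Bigr).
\end{equation}

\paragraph{Case 3.} $e=3$.

If $Y$ is not of kind I, then $g\le\alpha\rho$ and $B^*<1.02$. If some $Y_l$ is not of kind I, then $B^*<1.035$. If all three are of kind I, then \eqref{eq:Bstar} and \eqref{eq:zero} give
$\pi\le1.105\rho\beta^3+\frac23\rho(1+\alpha\rho)<0.97$.

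\paragraph{Case 4.} $e=2$, $\bar m=1$, and the private neighbour of $\bar u$ lies in a pair.

If $Y_1$ is of kind III, then $B^*<0.95$. If it is of kind II, then $\pi\le1.035\rho\beta^2+\frac13\rho(2+\lambda)<0.992$. If it is of kind I, then $\pi\le1.105\rho\beta^2+\frac13\rho(2+\alpha\rho)<0.95$.

\medskip
In every remaining pair, the vertex $u$ is adjacent to all four vertices of the two adjacent pairs. So only kinds I and II occur.

\paragraph{Case 5.} $P$ has type $(3,0)$.

The sets containing $u$ contribute $\alpha$, and those avoiding $P$ contribute $\sqrt3\,t+t'/\alpha$. Those with $I\cap P=\{\bar u\}$ contribute $\min\{\alpha^{-2},\ a/\alpha+a'+\rho\}$, where the term $\rho$ comes from the single adjacent to $u$. If $Y$ is of kind I, the total is at most $2\alpha+2\rho+\alpha^{-2}<4.8$. If both are of kind II, it is at most $\alpha+\sqrt3\lambda+4\rho+\beta<5.17$.

\paragraph{Case 6.} $e=2$, $\bar m=1$, and the private neighbour of $\bar u$ is a single.

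Both adjacent pairs are now of kind II, so $B^*<0.95$.

\medskip
We conclude that $\Gamma$ has no pairs. But then Claims~\ref{cl:single} and~\ref{cl:pendant} contradict each other. This proves Theorem~\ref{thm:paired}.\qed

\subsection{Two extensions for quotients with triangles}

\begin{lemma}\label{lem:regular}
Let $\Gamma$ be a prismatic paired graph with $p\ge1$ pairs and no singles. Suppose that its quotient is $d$-regular with $d\ge6$, and that every pair lies in a triangle. Then $\mis(\Gamma)<3^{p/2}$.
\end{lemma}

\begin{proof}
For an induced subgraph $\Gamma'$ with $p'$ pairs and $q'$ singles, put
\[
W^*(\Gamma')=\rho^{-p'}\alpha^{-q'}\psi^{\partial/(d-3)},\qquad \partial=\sum_{P}\bigl(d-e(P)\bigr),
\]
where $P$ runs over the pairs of $\Gamma'$ and $e(P)$ is the number of pairs of $\Gamma'$ adjacent to $P$. We prove by induction that $\mis(\Gamma')\le W^*(\Gamma')$, with strict inequality if some $e(P)\ge4$. The lemma is the case $\Gamma'=\Gamma$.

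If all $e(P)\le3$, then $\partial/(d-3)\ge p'$ and Theorem~\ref{thm:paired} applies. Otherwise choose $P=\{u,\bar u\}$ with $e=e(P)\ge4$ largest, and with $m\ge\bar m$.

Deleting one or both vertices of $P$ increases $\partial$ by $2e-d$. If $I$ meets $P$, then we also break all $e$ adjacent pairs, and $\partial$ increases by at most $e(2e-1-d)-(d-e)$. Write these two quantities as $(d-3)x_0$ and $(d-3)x_1$. Both $x_0$ and $x_1$ decrease in $d$, and $d\ge\max\{6,e\}$, which gives the first two rows below.
\[
\begin{array}{c|ccc}
&e=4&e=5&e\ge6\\\hline
x_0\le&2/3&4/3&2\\
x_1\le&2/3&14/3&e+4\\
b_e&1.06&0.91&0.85
\end{array}
\]

Suppose first that $\bar m=0$ and that no pair is joined to $P$ by four edges. Then $e\le d-1$, because in $\Gamma$ the vertex $\bar u$ has a private neighbour. Hence $x_0\le4/3$. Branching on $u$ gives
\[
\mis(\Gamma')/W^*(\Gamma')\le\beta\psi^{x_0}+\rho^{e+1}\psi^{x_1}<0.99.
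\]

Otherwise we branch as in Claim~\ref{cl:rules}(a), but with $f(2)$ replaced by $1$. This version deletes only $P$ and neighbours of $P$. We claim that $\varepsilon B\le\beta^eb_e$. If no pair is joined to $P$ by four edges, this follows from $\bar m\ge1$ and $m+\bar m\ge e$. If exactly one is, then $m+\bar m\ge3$ and $\varepsilon B\le1.285\alpha\beta^e$. If at least two are, then $\varepsilon B\le1.44\alpha^2\beta^e$. Consequently
\[
\mis(\Gamma')/W^*(\Gamma')\le\rho\bigl(\psi^{x_0}+b_e\beta^e\psi^{x_1}\bigr).
\]
For $e=4,5,6$ the right side is below $0.971$, $0.958$ and $0.998$. For larger $e$ the last bound persists, since $\beta\psi<1$.
\end{proof}

\begin{lemma}\label{lem:ten}
Let $\Gamma$ be a prismatic paired graph with $p\ge1$ pairs and no singles. Suppose that its pairs are partitioned into cyclic sequences $(Y_i)_{i\in\Z_{10}}$ with the following properties.
\begin{enumerate}
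\item[(i)] $Y_i$ is joined by three edges to each of $Y_{i\pm1},Y_{i\pm2}$. One of its vertices is adjacent to all of $Y_{i+1}\cup Y_{i-2}$, and the other to all of $Y_{i-1}\cup Y_{i+2}$.
\item[(ii)] Every triangle of the quotient has the form $Y_iY_{i+1}Y_{i+2}$.
\end{enumerate}
Then $\mis(\Gamma)<3^{p/2}$.
\end{lemma}

\begin{proof}
In each sequence, specify the intersections of $I$ with $Y_0$ and $Y_5$. If both are empty, also specify its intersections with $Y_2$ and $Y_7$. Delete the specified pairs, together with those neighbours of the chosen vertices that are given by (i). By (ii) no triangle of pairs survives, so Theorem~\ref{thm:paired} applies to the remaining graph with $\tau=0$.

Within a sequence, the sets of pairs affected by $Y_0$ and by $Y_5$ are disjoint. The same holds for $Y_2$ and $Y_7$ once $Y_0$ and $Y_5$ are deleted. The three non-empty choices in $Y_0$ have total cost $w=\rho\beta^4(\alpha^4+2\alpha^2)<0.361$. The four choices in $Y_2$ have total cost $w'=\rho+\rho\beta^3(\alpha^3+\alpha^2+\alpha)<1.114$. Each sequence therefore contributes a factor of at most $w^2+2\rho w+(\rho w')^2<0.97$, and $\mis(\Gamma)\le0.97^{p/10}3^{p/2}$.
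\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $G=\Z_5^k$ and $n=5^k$. For a non-zero homomorphism $\varphi\colon G\to\Z_5$, let $A_\varphi=\varphi^{-1}(\{2,3\})$. This is a symmetric sum-free set of size $2n/5$. The following stability theorem was proved by Lev~\cite{Lev} with the threshold $0.3n$, and in the stated form by Versteegen~\cite{Ver}.

\begin{theorem}[\cite{Lev,Ver}]\label{thm:stab}
Every sum-free set $A\subseteq G$ with $|A|>0.24n$ is contained in some $A_\varphi$.
\end{theorem}

Lev's threshold is enough for Conjecture~\ref{conj}. We need the smaller one only for the asymptotic formula.

\subsection{Containers and link graphs}

The next lemma combines the container theorem of Green and Ruzsa~\cite{GR} with Green's removal lemma~\cite{Green}. It is stated in~\cite[Lemma 4.1]{HT2}.

\begin{lemma}[\cite{Green,GR}]\label{lem:cont}
For every $\delta>0$ and all large $n$, there is a family of at most $2^{\delta n}$ pairs $(A,D)$ of subsets of $G$, with $A$ sum-free and $|D|\le\delta n$, such that every sum-free subset of $G$ lies in $A\cup D$ for one of these pairs.
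\end{lemma}

For disjoint sum-free sets $A$ and $S$, the \emph{link graph} $L_S[A]$ has as vertices those $x\in A$ for which $S\cup\{x\}$ is sum-free. Distinct vertices $x,y$ are adjacent if one of $x+y$, $x-y$, $y-x$ lies in $S$. This is the graph of~\cite{BLST1} with its looped vertices removed.

\begin{lemma}[\cite{BLST1}]\label{lem:link}
A set $J\subseteq A$ is independent in $L_S[A]$ if and only if $S\cup J$ is sum-free. In particular, if $M$ is a maximal sum-free set and $S=M\setminus A$, then $M\cap A$ is a maximal independent set of $L_S[A]$.
\end{lemma}

\begin{proof}
A solution of $x+y=z$ in $S\cup J$ uses an element of $S$ and an element of $J$. It either lies in $S\cup\{v\}$ for some $v\in J$, or uses two distinct elements of $J$ and one of $S$.
\end{proof}

\section{Maximal sum-free sets in $\Z_5^k$}\label{sec:main}

The following proposition shows that only one kind of link graph matters.

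\begin{proposition}\label{prop:key}
There is $c_0>0$ such that the following holds for large $n$. Let $S\subseteq G\setminus A_\varphi$ be sum-free, and suppose that $S$ is not of the form $\{s\}$ with $\varphi(s)=\pm1$. Then
\[
\mis(L_S[A_\varphi])\le3^{(1/10-c_0)n}.
\]
\end{proposition}

\begin{proof}
Write $A=A_\varphi$ and $\Gamma=L_S[A]$, and note that $\varphi(S)\subseteq\{0,\pm1\}$. Let $\Gamma_0$ be the graph on $A$ in which $x\sim y$ if $x-y\in S\cup(-S)$. It is regular of degree
\[
d=\bigl|(S\cup(-S))\cap\varphi^{-1}(\{0,1\})\bigr|\ge|S|/2.
\]
Let $L$ be a large absolute constant.

\paragraph{Case 1.} $|S|>L$.

We use the fingerprint argument of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}, taking neighbourhoods in $\Gamma_0$. Given $I$, start with $T=\varnothing$, and keep adding to $T$ a vertex of $I$ with at least $\sqrt d$ neighbours outside $N(T)$. At the end $|T|\le|A|/\sqrt d$. Moreover $I$ lies in the set $C$ of vertices outside $N(T)$ that have fewer than $\sqrt d$ neighbours outside $N(T)$.

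Counting the edges between $C$ and $N(T)$ gives $(d-\sqrt d)|C|\le d(|A|-|C|)$, so $|C|\le0.6|A|$. The set $C$ depends only on $T$, and $I$ is a maximal independent set of the subgraph of $\Gamma$ that $C$ induces. By the Moon--Moser theorem, if $L$ is large enough, then
\[
\mis(\Gamma)\le\sum_{l\le|A|/\sqrt d}\binom{|A|}{l}3^{0.2|A|}\le3^{0.09n}.
\]

\paragraph{Case 2.} $|S|\le L$.

Let $K$ be the subgroup generated by $S$, so $|K|\le5^L$. No edge of $\Gamma$ leaves $K$, so the vertices in $K$ contribute a bounded factor to $\mis(\Gamma)$. If $x\notin K$, then $2x\notin K$. Hence every $x\in A\setminus K$ is a vertex of $\Gamma$, and it is not adjacent to $-x$. We take the sets $\{x,-x\}$ as the pairs of $\Gamma-K$.

Fix a coset $C\ne K$ of $K$. The pairs in $C\cup(-C)$ are indexed by the elements $x\in A\cap C$, and they have no neighbours elsewhere. For $x,y\in A\cap C$ we have $x+y\notin K$, so their pairs are adjacent exactly when $x-y\in S\cup(-S)$. If $y-x\in S$, then
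\begin{equation}\label{eq:edges}
x\sim y,\qquad -x\sim-y,\qquad -x\sim y,
\end{equation}
and the fourth edge $x\sim-y$ is present exactly when also $x-y\in S$. Thus $\Gamma-K$ is a paired graph without singles, and its quotient is $d$-regular.

Consider a triangle $xyz$ of the quotient. Each of $y-x$, $z-y$, $x-z$ lies in $S$ or in $-S$, and their sum is zero. As $S$ is sum-free, they cannot be taken with mixed signs. So, after reversing the triangle if necessary, they are elements
\begin{equation}\label{eq:triple}
s_1,s_2,s_3\in S\quad\text{with}\quad s_1+s_2+s_3=0\quad\text{and}\quad -s_1,-s_2,-s_3\notin S.
\end{equation}
By \eqref{eq:edges} the three pairs form a prism. Hence $\Gamma-K$ is prismatic.

\begin{claim}\label{cl:comp}
A component of the quotient with $p$ pairs induces a graph with fewer than $3^{p/2}$ maximal independent sets.
\end{claim}

\begin{poc}
If $d=1$, then the assumption on $S$ gives $S=\{s,-s\}$, and adjacent pairs are joined by four edges. So no component is a $P_4$. If there is no triple as in \eqref{eq:triple}, the claim follows from Theorem~\ref{thm:paired}.

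Suppose that there is such a triple. Its elements are distinct, since $s_1=s_2$ would give $2s_3=-4s_1=s_1$. Up to order, its image under $\varphi$ is $(0,0,0)$ or $(1,-1,0)$. In either case every pair lies in a triangle. So Lemma~\ref{lem:regular} applies if $d\ge6$.

Let $d\le5$. The image $(0,0,0)$ is then impossible, because the six elements $\pm s_i$ would be counted by $d$. So the image is $(1,-1,0)$, and $d$ counts the four distinct elements $s_1,-s_2,s_3,-s_3$. A second triple $s_1',s_2',s_3'$ would add two more, namely $\pm s_3'$ if $s_3'\ne s_3$, and $s_1',-s_2'$ otherwise. Hence the triple is unique.

Map $v\in A\cap C$ to $v+s_1$ if $\varphi(v)=2$, and to $v+s_2$ if $\varphi(v)=3$. This is a permutation of $A\cap C$ whose square is translation by $-s_3$. Its orbits are cycles $(v_i)_{i\in\Z_{10}}$ with $v_{i+1}-v_i\in\{s_1,s_2\}$ and $v_i-v_{i+2}=s_3$. Every triangle has the form $v_iv_{i+1}v_{i+2}$. By \eqref{eq:edges}, the pairs $Y_i=\{v_i,-v_i\}$ satisfy the hypotheses of Lemma~\ref{lem:ten}, which proves the claim.
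\end{poc}

Each component has at most $5^L$ pairs, so only finitely many graphs occur in Claim~\ref{cl:comp}. Hence there is an absolute $c_1>0$ such that each of them has at most $3^{(1/2-c_1)p}$ maximal independent sets. There are at most $n/5$ pairs in total, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The final count follows the scheme of~\cite{HT1}, and the sets it produces are those constructed in~\cite{HT2}. We may assume that $c_0\le0.01$.

There are $n(n-1)/5$ choices of $(\varphi,s)$ with $\varphi(s)=1$. Fix one. The elements of $A_\varphi$ in the subgroup generated by $s$ are $2s$ and $3s$. Neither is a vertex of $L_{\{s\}}[A_\varphi]$, since $s+s=2s$ and $3s+3s=s$. By \eqref{eq:edges}, this graph is a disjoint union of $(n/5-1)/2$ copies of $P_4$. It has $3^{n/10-1/2}$ maximal independent sets $I$, each of size $n/5-1$. Call the resulting sum-free sets $I\cup\{s\}$ \emph{standard}.

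For large $n$, a standard set determines $(\varphi,s)$. Indeed, two different sets $A_\varphi$ share at most $4n/25<n/5-2$ elements, so the standard set determines $A_\varphi$. This gives $s$, and then $\varphi$. So there are exactly
\[
\frac{n(n-1)}{5}\,3^{n/10-1/2}
\]
standard sets.

Suppose that a standard set $I\cup\{s\}$ is not maximal. By Lemma~\ref{lem:link}, an element $s'$ that can be added to it lies outside $A_\varphi$, and $I$ is then a maximal independent set of $L_{\{s,s'\}}[A_\varphi]$. By Proposition~\ref{prop:key}, at most $n^33^{(1/10-c_0)n}$ standard sets are not maximal.

It remains to count the maximal sum-free sets $M$ that are not standard. Apply Lemma~\ref{lem:cont} with $\delta=c_0/4$, and choose $(A,D)$ with $M\subseteq A\cup D$. If $|A|>0.24n$, use Theorem~\ref{thm:stab} to enlarge $A$ to some $A_\varphi$. In either case $S=M\setminus A$ is a subset of $D$, so there are at most $2^{2\delta n}$ choices for $(A,S)$. By Lemma~\ref{lem:link}, each gives at most $\mis(L_S[A])$ sets $M$.

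If $|A|\le0.24n$, this number is at most $3^{0.08n}$ by the Moon--Moser theorem. If $A=A_\varphi$, then $S$ is not a single element with $\varphi$-value $\pm1$, since $A_\varphi=A_{-\varphi}$ and $M$ is not standard. So Proposition~\ref{prop:key} applies. In total, at most
\[
2^{2\delta n}3^{(1/10-c_0)n}\le3^{(1/10-c_0/2)n}
\]
maximal sum-free sets are not standard. Both assertions of the theorem follow.
\end{proof}

\end{document}
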